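\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Coloring Hypergraphs with Independent Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $r$-uniform hypergraph has \emph{independent neighborhoods} if, for each set $S$ of $r-1$ vertices, the vertices that complete $S$ to an edge span no edge. When $r=2$ these are the triangle-free graphs, and the smallest one with chromatic number above $k$ has $\Theta(k^3\log^2k)$ edges. Bohman, Frieze, and Mubayi determined the corresponding number for $r\geq3$ up to a polylogarithmic factor. We close this gap for every $r$: the answer is $\Theta\big(k^{r+1/(r-1)}(\log k)^{r/(r-1)}\big)$, for both ordinary and list coloring. Bohman, Frieze, and Mubayi had proposed a route to a better lower bound through a hypergraph version of Johansson's theorem, which Cooper and Mubayi showed to be false. We prove that it does hold when the number of vertices is polynomially smaller than $\Delta^{1/(r-2)}$, where $\Delta$ is the maximum degree, and that this suffices. The threshold $\Delta^{1/(r-2)}$ is sharp for $r=3$ and $r=4$.
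\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{$r$-graph} $H=(V(H),E(H))$ consists of a finite vertex set and a family of $r$-element subsets of it, called edges. A vertex set is \emph{independent} if it contains no edge, and $\alpha(H)$ is the size of a largest such set. A coloring of $V(H)$ is \emph{proper} if no edge is monochromatic. The \emph{chromatic number} $\chi(H)$ is the fewest colors in a proper coloring. A basic extremal question asks how many edges a locally sparse $r$-graph must have if its chromatic number is large. We answer it, up to a constant factor, for the $r$-graphs with independent neighborhoods.

\subsection{Preliminaries}

We write $H[U]$ for the subhypergraph induced by $U$. For $1\leq j\leq r-1$, let $\Delta_j(H)$ be the largest number of edges containing a common $j$-set, so $\Delta(H)\defeq\Delta_1(H)$ is the maximum degree. Logarithms are natural unless a base is shown. The uniformity $r$ is fixed, and implicit constants may depend on it.

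For graphs, the question above has the following answer.

\begin{theo}[Gimbel--Thomassen \cite{GT}; see also \cite{PT,Nilli,Kim}]\label{theo:GT}
The least number of edges in a triangle-free graph with chromatic number greater than $k$ is $\Theta(k^3\log^2k)$.
\end{theo}

A graph is triangle-free precisely when all of its neighborhoods are independent. This formulation makes sense in any uniformity.

\begin{defn}
The \emph{neighborhood} of an $(r-1)$-set $S$ in an $r$-graph $H$ is
\[N_H(S)\defeq\{v\in V(H): S\cup\{v\}\in E(H)\}.\]
We say that $H$ has \emph{independent neighborhoods} if every such set is independent. Let $m_r(k)$ be the least number of edges in an $r$-graph $H$ with independent neighborhoods and $\chi(H)>k$.
\end{defn}

Equivalently, $H$ has no copy of the $r$-graph $T^{(r)}$ formed by $r$ edges $S\cup\{v_1\},\ldots,S\cup\{v_r\}$ and the edge $\{v_1,\ldots,v_r\}$. The property passes to subhypergraphs. Bohman, Frieze, and Mubayi found the exponent of $k$ in $m_r(k)$.

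\begin{theo}[{\cite[Theorem 6]{BFM}}]\label{theo:BFM}
For every $r\geq3$,
\[\Omega\big(k^{r+1/(r-1)}\big)\,\leq\, m_r(k)\,\leq\, k^{r+1/(r-1)}(\log k)^{O(1)}.\]
\end{theo}

They left the logarithmic factor open. The lower bound in Theorem~\ref{theo:GT} can be proved using Johansson's theorem \cite{Joh}, which states that triangle-free graphs of maximum degree $\Delta$ have chromatic number $O(\Delta/\log\Delta)$. Their attempts to improve Theorem~\ref{theo:BFM} accordingly led them to the next problem.

\begin{prob}[{\cite[\S7]{BFM}}]\label{prob:BFM}
Let $H$ be an $r$-graph with independent neighborhoods and maximum degree $\Delta$. Is $\chi(H)=O\big((\Delta/\log\Delta)^{1/(r-1)}\big)$? Is it at least true that $\chi(H)=o\big(\Delta^{1/(r-1)}\big)$?
\end{prob}

Cooper and Mubayi \cite{CMlow} showed that the answer to both questions is no. Thus the direct extension of the graph argument is unavailable.

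\subsection{List coloring}\label{subsec:list}

The \emph{list chromatic number} $\chi_\ell(H)$ is the least $k$ with the following property: whenever each vertex $v$ is given a list $L(v)$ of at least $k$ colors, there is a proper coloring in which each vertex receives a color from its list. Clearly $\chi(H)\leq\chi_\ell(H)$. Define $m_r^\ell(k)$ as $m_r(k)$ with $\chi_\ell$ in place of $\chi$, so that $m_r^\ell(k)\leq m_r(k)$.

Davies and Illingworth \cite{DI} extended Theorem~\ref{theo:GT} to list coloring, confirming a conjecture from \cite{CJKP}. We obtain our list coloring results from a general observation, proved in \S\ref{sec:appendix}.

\begin{prop}\label{prop:list}
Let $\mathcal C$ be a class of $r$-graphs closed under taking induced subhypergraphs, and let $\mu(H)$ stand either for $|V(H)|$ or for $|E(H)|$. Fix $A,\theta>0$ and $b\geq0$, and set
\[g(x)\defeq \frac{A\,x^{\theta}}{(\log 2x)^{b}}.\]
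Suppose that $\chi(H)\leq g(x)$ whenever $H\in\mathcal C$, $x\geq1$, and $\mu(H)\leq x$. Then $\chi_\ell(H)=O(g(x))$ for all such $H$ and $x$, with a constant depending only on $r$, $A$, $\theta$, and $b$.
\end{prop}

\subsection{Main results}

Our first theorem closes the gap in Theorem~\ref{theo:BFM}.

\begin{theo}\label{theo:main}
For every $r\geq3$, both $m_r(k)$ and $m_r^\ell(k)$ are
\[\Theta\Big(k^{\,r+\frac1{r-1}}\,(\log k)^{\frac r{r-1}}\Big).\]
\end{theo}

At $r=2$ this expression is $k^3\log^2k$, as in Theorem~\ref{theo:GT}. The upper bound follows quickly from a construction of Bohman, Mubayi, and Picollelli \cite{BMP}, so our contribution is the lower bound. The proof also gives the following.

\begin{corl}\label{corl:extremal}
Fix $r\geq3$. Among $r$-graphs with independent neighborhoods, the largest list chromatic number is
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:edges} $\Theta\Big(\big(m^{r-1}/\log^r m\big)^{1/(r^2-r+1)}\Big)$ for those with at most $m$ edges, and
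\item\label{item:vertices} $\Theta\Big(\big(n^{r-1}/\log n\big)^{1/r}\Big)$ for those with at most $n$ vertices.
\end{enumerate}
The same holds for the chromatic number.
\end{corl}

For the ordinary chromatic number, part \ref{item:vertices} already follows from \cite{KMV,BMP}. The main step toward Theorem~\ref{theo:main} is a positive answer to Problem~\ref{prob:BFM} for hypergraphs with few vertices.

\begin{theo}\label{theo:degree}
Fix $r\geq3$, and let $n\geq1$ and $\Delta$ be real numbers with $f\defeq\Delta/n^{r-2}\geq2$. If $H$ is an $r$-graph with independent neighborhoods, at most $n$ vertices, and $\Delta(H)\leq\Delta$, then
\[\chi(H)=O\left(\Big(\frac{\Delta}{\log f}\Big)^{1/(r-1)}\right).\]
\end{theo}

So the second question in Problem~\ref{prob:BFM} has a positive answer when $n=o(\Delta^{1/(r-2)})$. The first has a positive answer when $n\leq\Delta^{1/(r-2)-\varepsilon}$ for a fixed $\varepsilon>0$. In the two smallest uniformities, this threshold cannot be raised.

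\begin{theo}\label{theo:sharp}
Let $r\in\{3,4\}$. For every sufficiently large integer $a$, there is an $r$-graph $H$ with independent neighborhoods on $n=a^{r-1}$ vertices such that
\[\Delta(H)\leq3n^{r-2}\qquad\text{and}\qquad\alpha(H)\leq21a.\]
In particular, for $\Delta\defeq3n^{r-2}$ we have $\chi(H)\geq a^{r-2}/21=\Omega\big(\Delta^{1/(r-1)}\big)$.
\end{theo}

The example for $r=3$ is that of Cooper and Mubayi \cite{CMlow}, which Theorem~\ref{theo:degree} shows to have the smallest possible order of magnitude. The example for $r=4$ has only $O(\sqrt\Delta)$ vertices and appears to be new.

\subsubsection*{Structure of the paper}
We review earlier work in \S\ref{sec:previous}. In \S\ref{sec:overview} we outline the argument and state the results we cite. Theorem~\ref{theo:degree} is proved in \S\ref{sec:few}, Theorem~\ref{theo:main} and Corollary~\ref{corl:extremal} in \S\ref{sec:main}, and Theorem~\ref{theo:sharp} in \S\ref{sec:sharp}. Two open questions appear in \S\ref{sec:conclusion}.

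\section{Discussion of previous work}\label{sec:previous}

\subsection{History of the problem}

Ajtai, Koml\'os, and Szemer\'edi \cite{AKS80} and Kim \cite{Kim} showed that the least independence number of an $n$-vertex triangle-free graph is $\Theta(\sqrt{n\log n})$. For $r$-graphs with independent neighborhoods, the answer is $\Theta\big((n\log n)^{1/r}\big)$. The lower bound is due to Kostochka, Mubayi, and Verstra\"ete \cite{KMV}, and the matching construction to Bohman, Mubayi, and Picollelli \cite{BMP}.

These results settle the problem in terms of the number of vertices. They do not determine $m_r(k)$, because an $r$-graph with few edges may have many vertices of moderate degree. Table~\ref{table:bounds} summarizes the bounds on $m_r(k)$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||l||l|}
\hline
$r$ & Bound on $m_r(k)$ & References\\\hline\hline
$2$ & $\Theta(k^3\log^2k)$ & \cite{PT,Kim,Nilli,GT}\\\hline
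$2$ & the same for list coloring & \cite{DI}\\\hline
$\geq3$ & $\Omega\big(k^{r+1/(r-1)}\big)$ and $k^{r+1/(r-1)}(\log k)^{O(1)}$ & \cite{BFM}\\\hline
$\geq3$ & $O\big(k^{r+1/(r-1)}(\log k)^{r/(r-1)}\big)$ & follows from \cite{BMP}\\\hline
$\geq3$ & $\Omega\big(k^{r+1/(r-1)}(\log k)^{r/(r-1)}\big)$, also for lists & Theorem~\ref{theo:main}\\\hline
\end{tabular}
\medskip
\caption{Bounds on $m_r(k)$.}\label{table:bounds}
\end{table}

\subsection{Coloring locally sparse hypergraphs}

Alon, Krivelevich, and Sudakov \cite{AKS99} extended Johansson's theorem to graphs with sparse neighborhoods. Frieze and Mubayi \cite{FM} proved an analog for linear hypergraphs. Cooper and Mubayi \cite{CMsparse} replaced linearity by bounds on the codegrees, and Li and Postle \cite{LP} treated non-uniform hypergraphs. More recently, Dhawan, Methuku, and Vo \cite{DMV} improved the leading constant for uncrowded hypergraphs. None of these theorems applies directly here, since an $r$-graph with independent neighborhoods may have large codegrees and many short cycles.

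\subsection{Comparison of proof techniques with prior work}

Two of our steps are classical. Spending one color on each large neighborhood goes back to Erd\H{o}s and Hajnal \cite{EH}, and splitting the vertices by degree is the usual way to obtain bounds in terms of the number of edges; see \cite{PT,GT,BFM}. Li and Postle \cite{LP} derived a coloring version of the theorem of \cite{KMV} from codegree conditions, in a manner close to our Lemma~\ref{lemma:vertices}.

The additional point is that the vertices for which Problem~\ref{prob:BFM} would be needed are few. They are so few that removing large neighborhoods makes all the codegrees among them polynomially small, at a negligible cost in colors.

The proof of Proposition~\ref{prop:list} assigns colors at random to the classes of a proper coloring, following Alon \cite{Alon}. Used once, this loses a logarithmic factor. We avoid the loss by working in rounds on geometrically shrinking subhypergraphs.

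\section{Proof overview}\label{sec:overview}

For a real number $k\geq3$, we use the following notation throughout:
\begin{equation}\label{eq:params}
s\defeq(k\log k)^{1/(r-1)},\qquad D\defeq k^{r-1}\log k,\qquad M(k)\defeq ksD=k^{\,r+\frac1{r-1}}(\log k)^{\frac r{r-1}}.
\end{equation}
Suppose $H$ has independent neighborhoods and at most $M(k)$ edges. We aim to color it with $O(k)$ colors, using separate palettes on three groups of vertices.

The vertices of degree at most $k^{r-1}$ are handled by the following consequence of the Lov\'asz Local Lemma.

\begin{theo}[Erd\H{o}s--Lov\'asz \cite{EL}]\label{theo:EL}
If $H$ is an $r$-graph with $\Delta(H)\leq\Delta$, where $\Delta\geq1$, then $\chi(H)=O\big(\Delta^{1/(r-1)}\big)$.
\end{theo}

There are only $O(ks)$ vertices of degree greater than $D$. Among these, we can afford to remove neighborhoods of size at least $s$ until none remain, after which all degrees are $O(D)$.

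The difficulty lies in the range between $k^{r-1}$ and $D$, where Theorem~\ref{theo:EL} falls short by a power of $\log k$. The number of vertices in this range is at most $k^{r/(r-1)+o(1)}$, whereas the threshold in Theorem~\ref{theo:degree} is $D^{1/(r-2)}=k^{(r-1)/(r-2)+o(1)}$. Since $r(r-2)<(r-1)^2$, that theorem applies with a polynomial amount to spare.

We deduce Theorem~\ref{theo:degree} from a result on sparse hypergraphs, whose proof rests on the R\"odl nibble.

\begin{theo}[Cooper--Mubayi \cite{CMsparse}; see also {\cite[Theorem 1.8]{LP}}]\label{theo:CM}
Fix $r\geq3$, and let $2\leq h\leq\Delta^{1/(r-1)}$. Suppose $H$ is an $r$-graph with $\Delta(H)\leq\Delta$ and
\[\Delta_j(H)\leq\frac{\Delta^{(r-j)/(r-1)}}{h}\qquad\text{for all }2\leq j\leq r-1.\]
Then $\chi(H)=O\big((\Delta/\log h)^{1/(r-1)}\big)$.
\end{theo}

For the upper bound on $m_r(k)$, we use the outcome of the independent neighborhoods process.

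\begin{theo}[Bohman--Mubayi--Picollelli \cite{BMP}]\label{theo:BMP}
For every $r\geq3$ there is $B>0$ such that, for all large $n$, some $n$-vertex $r$-graph $H$ with independent neighborhoods satisfies $\alpha(H)\leq B(n\log n)^{1/r}$.
\end{theo}

The only other tools we need are standard tail bounds. If $X$ is binomial with mean $\nu$, then for $\nu'\geq\nu$ and every positive integer $j$,
\begin{equation}\label{eq:chernoff}
\P[X\leq\nu/2]\leq e^{-\nu/8},\qquad\P[X\geq2\nu']\leq e^{-\nu'/3},\qquad\P[X\geq j]\leq\nu^j/j!.
\end{equation}

\section{Hypergraphs with few vertices}\label{sec:few}

\subsection{Removing large neighborhoods}

The next lemma is the only place where our coloring arguments use the independence of neighborhoods.

\begin{lemma}\label{lemma:peel}
Let $H$ be an $r$-graph with independent neighborhoods and at most $n$ vertices, where $n\geq1$, and let $\sigma>0$. There is a set $U\subseteq V(H)$ such that $\chi(H[U])\leq n/\sigma$ and $H'\defeq H[V(H)\setminus U]$ satisfies
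\[\Delta_j(H')\leq n^{r-1-j}\,\sigma\qquad\text{for all }1\leq j\leq r-1.\]
\end{lemma}

\begin{proof}
As long as some $(r-1)$-set has a neighborhood of size at least $\sigma$ in the current induced subhypergraph, delete that neighborhood. Let $U$ be the set of deleted vertices. The deleted sets are disjoint and independent, and there are at most $n/\sigma$ of them. Hence $\chi(H[U])\leq n/\sigma$.

Every neighborhood in $H'$ has fewer than $\sigma$ vertices. An edge of $H'$ containing a given $j$-set is obtained by adding $r-1-j$ vertices, in at most $n^{r-1-j}$ ways, and then a vertex from the neighborhood of the resulting $(r-1)$-set.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:degree}}

Define
\[q\defeq\Delta^{1/(r-1)},\qquad n_0\defeq\max\{n,q\},\qquad f_0\defeq\frac{\Delta}{n_0^{r-2}}=\min\{f,q\}.\]
As $f\leq\Delta=q^{r-1}$, we have
\begin{equation}\label{eq:f0}
\log f_0\geq\frac{\log f}{r-1}.
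\end{equation}
If $f_0<4$, then $f$ is bounded by a constant and Theorem~\ref{theo:EL} gives the result. So assume $f_0\geq4$.

Apply Lemma~\ref{lemma:peel} with $n_0$ in place of $n$ and with $\sigma\defeq n_0\sqrt{f_0}/q$. Then $\chi(H[U])\leq q/\sqrt{f_0}$. Note that $n_0/q\geq1$ and $(n_0/q)^{r-2}=q/f_0$. For $2\leq j\leq r-1$, it follows that
\[\Delta_j(H')\leq\frac{n_0^{r-j}\sqrt{f_0}}{q}
=q^{r-j}\Big(\frac{n_0}{q}\Big)^{r-j}\frac{\sqrt{f_0}}{q}
\leq q^{r-j}\Big(\frac{n_0}{q}\Big)^{r-2}\frac{\sqrt{f_0}}{q}
=\frac{q^{r-j}}{\sqrt{f_0}}.\]
Since $\Delta(H')\leq\Delta$ and $2\leq\sqrt{f_0}\leq q$, Theorem~\ref{theo:CM} applies to $H'$ with $h=\sqrt{f_0}$. Using disjoint palettes on $U$ and its complement, we obtain
\[\chi(H)\leq\frac q{\sqrt{f_0}}+O\left(\frac{q}{(\log f_0)^{1/(r-1)}}\right)=O\left(\frac{q}{(\log f_0)^{1/(r-1)}}\right).\]
The theorem now follows from \eqref{eq:f0}. \qed

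\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

In this section $k$ is sufficiently large in terms of $r$, and $s$, $D$, and $M(k)$ are as in \eqref{eq:params}. We repeatedly use the identity
\begin{equation}\label{eq:identity}
D=k^{r-2}s^{r-1}.
\end{equation}

\begin{lemma}\label{lemma:vertices}
If an $r$-graph $H$ has independent neighborhoods and at most $rks$ vertices, then $\chi(H)=O(k)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:peel} with $n=rks$ and $\sigma=s$. Then $\chi(H[U])\leq rk$, and by \eqref{eq:identity},
\[\Delta(H')\leq\Delta\defeq(rks)^{r-2}s=r^{r-2}D.\]
Here $\Delta/n^{r-2}=s\geq k^{1/(r-1)}$. Theorem~\ref{theo:degree} therefore gives $\chi(H')=O\big((D/\log k)^{1/(r-1)}\big)=O(k)$.
\end{proof}

\begin{lemma}\label{lemma:edges}
If an $r$-graph $H$ has independent neighborhoods and at most $M(k)$ edges, then $\chi(H)=O(k)$.
\end{lemma}

\begin{proof}
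Partition $V(H)$ into the sets
\[V_1\defeq\{v:\deg_H(v)\leq k^{r-1}\},\quad V_2\defeq\{v:k^{r-1}<\deg_H(v)\leq D\},\quad V_3\defeq\{v:\deg_H(v)>D\}.\]
It is enough to show that $\chi(H[V_i])=O(k)$ for each $i$. For $V_1$, this is Theorem~\ref{theo:EL}.

The degrees in $H$ sum to at most $rM(k)=rksD$. Thus $|V_3|\leq rks$, and Lemma~\ref{lemma:vertices} handles $V_3$.

In the same way, $|V_2|\leq n\defeq rks\log k$. By \eqref{eq:identity},
\[\frac{D}{n^{r-2}}=\frac{s}{(r\log k)^{r-2}}\geq k^{1/r}\]
for large $k$. As $\Delta(H[V_2])\leq D$, Theorem~\ref{theo:degree} yields $\chi(H[V_2])=O\big((D/\log k)^{1/(r-1)}\big)=O(k)$.
\end{proof}

Both lemmas are tight up to constant factors.

\begin{lemma}\label{lemma:example}
There is an $r$-graph $H$ with independent neighborhoods, $O(ks)$ vertices, $O(M(k))$ edges, and $\chi(H)>k$.
\end{lemma}

\begin{proof}
Let $B$ be as in Theorem~\ref{theo:BMP}, and fix $C\geq1$ with $C>B(4C)^{1/r}$. Let $H$ be given by that theorem for $n\defeq\lceil Cks\rceil$. For large $k$ we have $n\leq2Cks$ and $\log n\leq2\log k$. Since $ks\log k=s^r$,
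\[\alpha(H)\leq B(4Cks\log k)^{1/r}=B(4C)^{1/r}s<Cs.\]
Hence $\chi(H)\geq n/\alpha(H)>k$. Every neighborhood is independent, so it has at most $\alpha(H)$ vertices. Therefore
\[|E(H)|\leq n^{r-1}\alpha(H)=O(k^{r-1}s^r)=O(M(k)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:extremal}]
The equations $M(k)=m$ and $ks=n$ have solutions
\[k=\Theta\Big(\big(m^{r-1}/\log^rm\big)^{1/(r^2-r+1)}\Big)\qquad\text{and}\qquad k=\Theta\Big(\big(n^{r-1}/\log n\big)^{1/r}\Big),\]
respectively. So Lemmas~\ref{lemma:edges} and~\ref{lemma:vertices} give the stated upper bounds for $\chi$ when $m$ and $n$ are large.

For bounded $m$ or $n$, the chromatic number is bounded. After enlarging the constant $A$, the hypothesis of Proposition~\ref{prop:list} thus holds for the class of $r$-graphs with independent neighborhoods, with
\[(\theta,b)=\Big(\frac{r-1}{r^2-r+1},\,\frac r{r^2-r+1}\Big)\ \text{ for edges},\qquad(\theta,b)=\Big(\frac{r-1}r,\,\frac1r\Big)\ \text{ for vertices}.\]
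This gives the upper bounds for $\chi_\ell$. The lower bounds follow from Lemma~\ref{lemma:example}, applied with $k$ a small constant multiple of the solutions above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Lemma~\ref{lemma:example} shows that $m_r^\ell(k)\leq m_r(k)=O(M(k))$. For the other direction, let $0<c<1$, and suppose that $H$ has independent neighborhoods and at most $cM(k)$ edges. If $k$ is large in terms of $c$, then $\log(cM(k))\geq\log k$. Corollary~\ref{corl:extremal}\ref{item:edges} then gives
\[\chi_\ell(H)\leq C'\left(\frac{(cM(k))^{r-1}}{\log^rk}\right)^{1/(r^2-r+1)}=C'c^{(r-1)/(r^2-r+1)}\,k,\]
where $C'$ depends only on $r$. For a small enough constant $c$, this is at most $k$. Hence $m_r^\ell(k)>cM(k)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:sharp}}\label{sec:sharp}

Write $[a]\defeq\{1,\ldots,a\}$.

\subsection{The case $r=3$}

We include the example of \cite{CMlow} for completeness. Its vertex set is $[a]^2$, and its edges are the triples $\{(x,y),(x',y),(x,y')\}$ with $x'>x$ and $y'>y$. Every degree is at most $3a^2$.

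The neighborhood of a pair in a common row lies in a column, and vice versa. Any other pair has at most one neighbor. So all neighborhoods are independent. Finally, each vertex of an independent set $I$ is the last element of $I$ in its row or in its column, and thus $|I|\leq2a$.

\subsection{The case $r=4$}

We take $a$ copies of a set $W$ of size $a^2$ and label the pairs of $W$ with $a$ labels. Two pairs in different copies will form an edge when they have the same label. This forces an independent set to be small in all copies but one. Further edges inside each copy control the remaining one.

Given a labeling $\gamma\colon\binom W2\to[a]$, define the \emph{blocks}
\[B(x,c)\defeq\{y\in W\setminus\{x\}:\gamma(xy)=c\}\qquad(x\in W,\ c\in[a]).\]
We regard blocks with different indices $(x,c)$ as distinct. For $S\subseteq W$, let $t(S)$ be the number of labels appearing on pairs within $S$. Set $\lambda\defeq a^{1/10}$.

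\begin{lemma}\label{lemma:labels}
For large $a$, there is a labeling with the following properties:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} every block has at most $2a$ elements;
\item\label{B2} any two distinct blocks share at most $\lambda$ elements;
\item\label{B3} every triple in $W$ lies in at most $\lambda$ blocks;
\item\label{B4} if $t(S)\leq a/2$, then $|S|\leq1+10\,t(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly at random. The size of a block is binomial with mean at most $a$. The blocks $B(x,c)$ and $B(x',c')$ with $(x,c)\neq(x',c')$ are disjoint if $x=x'$. Otherwise, the size of their intersection is binomial with parameters $a^2-2$ and $a^{-2}$. The number of blocks containing a given triple is binomial with parameters $a^2-3$ and $a^{-2}$. By \eqref{eq:chernoff} and a union bound over polynomially many events, \ref{B1}--\ref{B3} hold with probability $1-o(1)$.

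Property \ref{B4} is trivial when $t(S)=0$. Fix an integer $1\leq t\leq a/2$. The function $z\mapsto z\log(a/z)$ is concave and is at least $\log a$ at both $z=1$ and $z=a/2$. Hence $(t/a)^t\leq1/a$. Since $\binom{10t}2\geq45t^2$, the probability that some set of $10t$ vertices carries at most $t$ labels is at most
\[(a^2)^{10t}\cdot a^t\cdot(t/a)^{45t^2}\leq a^{21t-45t}=a^{-24t}.\]
The sum of these bounds over $t$ is $o(1)$, which proves \ref{B4}.
\end{proof}

Fix such a labeling. Call a $4$-subset of $W$ \emph{free} if it lies in no block.

\begin{lemma}\label{lemma:inner}
For large $a$, there is a $4$-graph $J$ on $W$ with independent neighborhoods such that all edges of $J$ are free and $\alpha(J)<10a$.
\end{lemma}

\begin{proof}
We first show that free sets are plentiful.

\begin{claim}\label{claim:free}
Every $S\subseteq W$ with $|S|=10a$ contains at least $a^4$ free $4$-sets.
\end{claim}

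\begin{proof}
Call a block $B$ \emph{large} if $|B\cap S|\geq a^{2/3}$. By inclusion--exclusion and \ref{B2}, any $h\leq\lceil20a^{1/3}\rceil$ large blocks $B_1,\ldots,B_h$ satisfy
\begin{equation}\label{eq:large}
\sum_{i=1}^h|B_i\cap S|\leq|S|+\binom h2\lambda\leq11a.
\end{equation}
This is impossible for $h=\lceil20a^{1/3}\rceil$. So there are fewer large blocks than that, and \eqref{eq:large} applies to all of them together. By \ref{B1}, the number of $4$-subsets of $S$ lying in a large block is at most
\[\sum_{B\text{ large}}\frac{|B\cap S|^4}{24}\leq\frac{(2a)^3\cdot11a}{24}<4a^4.\]
By \ref{B3}, the number lying in a block that is not large is at most $|S|^3\lambda a^{2/3}=o(a^4)$. As $\binom{10a}4>400a^4$ for large $a$, the claim follows.
\end{proof}

Include each free $4$-set in $J$ independently with probability $p\defeq a^{-2.9}$. By Claim~\ref{claim:free}, the expected number of independent sets of size $10a$ is at most
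\[(a^2)^{10a}\exp(-pa^4)=\exp\big(20a\log a-a^{1.1}\big)=o(1).\]
The $4$-graph $T^{(4)}$ has $7$ vertices and $5$ edges, so the expected number of its copies in $J$ is at most $a^{14}p^5=a^{-1/2}$. With positive probability, $J$ has neither an independent set of size $10a$ nor a copy of $T^{(4)}$.
\end{proof}

Now let $V(H)\defeq[a]\times W$, so that $n=a^3$, and call the sets $\{i\}\times W$ \emph{layers}. The $4$-graph $H$ has two kinds of edges:
\begin{itemize}
\item \emph{inner edges} $\{i\}\times e$, for $i\in[a]$ and $e\in E(J)$;
\item \emph{cross edges} $\{(i,x),(i,y),(i',x'),(i',y')\}$, for $i\neq i'$ and pairs $xy,\,x'y'\in\binom W2$ with $\gamma(xy)=\gamma(x'y')$.
\end{itemize}
We verify the three required properties.

\smallskip
\noindent\emph{Degrees.} A vertex $(i,x)$ lies in at most $a^6$ inner edges. By \ref{B1}, each label appears on at most $a^3$ pairs of $W$. A cross edge containing $(i,x)$ is specified by choosing $y$, then $i'$, and then $x'y'$, so there are at most $a^2\cdot a\cdot a^3=a^6$ of them. Thus $\Delta(H)\leq2a^6=2n^2$.

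\smallskip
\noindent\emph{Neighborhoods.} A triple meeting three layers lies in no edge. A triple inside one layer lies only in inner edges, so its neighborhood is a copy of a neighborhood in $J$. The neighborhood of a triple $\{(i,x),(i,y),(i',x')\}$ with $i\neq i'$ is $\{i'\}\times B(x',\gamma(xy))$. In the last two cases the neighborhood lies in one layer, so it contains no cross edge. By Lemma~\ref{lemma:inner}, it contains no inner edge either.

\smallskip
\noindent\emph{Independent sets.} Let $I$ be independent in $H$, and put $I_i\defeq\{x\in W:(i,x)\in I\}$. As $I$ contains no cross edge, no label appears within two different sets $I_i$. Therefore $\sum_it(I_i)\leq a$, and at most one index $i$ has $t(I_i)>a/2$. For that index, $|I_i|\leq\alpha(J)<10a$. For all other indices, \ref{B4} applies. Altogether,
\[|I|\leq10a+\sum_{i\in[a]}\big(1+10\,t(I_i)\big)\leq21a.\]
This completes the proof of Theorem~\ref{theo:sharp}. \qed

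\section{Concluding remarks}\label{sec:conclusion}

Our results remain valid if every neighborhood is only required to induce a $q$-colorable subhypergraph, for a fixed $q$. Indeed, Lemma~\ref{lemma:peel} then holds with $\chi(H[U])\leq qn/\sigma$, and the rest of the argument changes only in its constants.

Theorem~\ref{theo:main} determines $m_r(k)$ up to a constant factor for every $r$. We have not found the constant, which is unknown even for graphs. Theorem~\ref{theo:degree} leaves two further questions, neither of which affects Theorem~\ref{theo:main}. First, we have shown its threshold to be sharp only for $r\leq4$.

\begin{prob}
For $r\geq5$, how few vertices can an $r$-graph with independent neighborhoods and maximum degree at most $\Delta$ have if its chromatic number is $\Omega\big(\Delta^{1/(r-1)}\big)$?
\end{prob}

Second, we do not know the correct dependence on $f$ when $f$ is subpolynomial in $\Delta$.

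\begin{prob}
Can $\log f$ in Theorem~\ref{theo:degree} be replaced by $\min\{f^{c},\log\Delta\}$ for some $c=c(r)>0$?
\end{prob}

\appendix

\section{Proof of Proposition~\ref{prop:list}}\label{sec:appendix}

Let $H\in\mathcal C$ with $\mu(H)\leq x$, where $x\geq1$. Isolated vertices can be colored arbitrarily, so we discard them. Under either meaning of $\mu$, we then have $|V(H)|\leq rx$. Define
\[R\defeq\lfloor\log_2x\rfloor+1,\qquad x_i\defeq x/2^i\quad(0\leq i\leq R).\]
Let $k_i\defeq\lceil g(x_i)\rceil$ for $0\leq i<R$, and let $k_R\defeq1$. Finally, put
\[K_i\defeq2k_i+8\log\big(2rx(R+1)\big),\qquad K\defeq\sum_{i=0}^RK_i.\]
For $i<R$ we have $x_i\geq1$, and so $\log(2x)\leq(1+i)\log(2x_i)$. It follows that $g(x_i)\leq(1+i)^b\,2^{-i\theta}g(x)$. Summing over $i$ gives
\[K=O\big(g(x)+\log^2(2x)\big)=O(g(x)).\]
We show that $H$ can be properly colored from any lists $L(v)$ of size at least $K$.

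\smallskip
\noindent\emph{Splitting the palette.} Place each color independently into one of the sets $P_0,\ldots,P_R$, choosing $P_i$ with probability $K_i/K$. For each vertex $v$, the variable $|L(v)\cap P_i|$ is binomial with mean at least $K_i$. By \eqref{eq:chernoff}, it is smaller than $k_i$ with probability at most
\[e^{-K_i/8}\leq\frac1{2rx(R+1)}.\]
By a union bound, we may fix the sets $P_i$ so that $|L(v)\cap P_i|\geq k_i$ for all $v$ and $i$.

\smallskip
\noindent\emph{Coloring in rounds.} We construct sets $V(H)=W_0\supseteq W_1\supseteq\cdots\supseteq W_R$ with $\mu(H[W_i])\leq x_i$. In round $i$, we color $W_i\setminus W_{i+1}$ using colors from $P_i$.

Suppose $W_i$ has been found and $i<R$. By hypothesis, $H[W_i]$ has a proper coloring $\psi\colon W_i\to\{1,\ldots,k_i\}$. Give each color $c\in P_i$ an independent, uniformly random index $j(c)\in\{1,\ldots,k_i\}$. If a vertex $v\in W_i$ has a color $c\in L(v)\cap P_i$ with $j(c)=\psi(v)$, assign one such color to $v$. All vertices receiving $c$ lie in the independent set $\psi^{-1}(j(c))$, so no edge becomes monochromatic.

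Let $W_{i+1}$ be the set of vertices of $W_i$ that remain uncolored. Each vertex of $W_i$ belongs to $W_{i+1}$ with probability at most $(1-1/k_i)^{k_i}\leq1/e$. The same bound holds for the probability that a given edge of $H[W_i]$ is contained in $W_{i+1}$. Hence the expectation of $\mu(H[W_{i+1}])$ is at most $x_i/e<x_{i+1}$, and we fix an outcome with $\mu(H[W_{i+1}])\leq x_{i+1}$.

Since $x_R<1$, the set $W_R$ contains no edge. Give each of its vertices any color from $L(v)\cap P_R$. The palettes $P_0,\ldots,P_R$ are disjoint, so the resulting coloring of $H$ is proper. \qed

\end{document}
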